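\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\splf}{splf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Cy}{Z}
\DeclareMathOperator{\Co}{C}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Gorenstein dimensions and faithfully flat algebras]
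{Gorenstein dimensions and faithfully flat algebras: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Christensen, K\"oksal, and Liang showed that the Gorenstein flat and
  Gorenstein injective dimensions of complexes over a commutative ring
  $R$ are invariant under (co-)base change along a faithfully flat
  $R$-algebra $S$. We give short proofs of their theorems, in which a
  totally acyclic complex over $R$ is assembled directly from flat or
  injective $S$-modules. The proofs use neither approximations nor
  character duality. They do not require $R$ to be coherent or
  noetherian, and they put no boundedness condition on the complexes.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The Gorenstein homological dimensions grew out of the G-dimension of
Auslander and Bridger \cite{AB}; the theory for arbitrary modules is
laid out by Enochs and Jenda \cite{EJ}. For unbounded complexes, the
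projective version is due to Veliche \cite{Vel}, the injective version
to Asadollahi and Salarian \cite{AS}, and the flat version to Iacob
\cite{Iac} and to Christensen, K\"oksal, and Liang \cite{CKL}.

The main theorems of \cite{CKL}, which extend work of Christensen and
Sather-Wagstaff \cite{CSW} and of Liu and Ren \cite{LR}, describe the
effect of a faithfully flat change of base on the last two
dimensions. This note gives simpler proofs of those theorems. The
proofs need fewer hypotheses, and we state the results
accordingly. Throughout, $R$ is a commutative ring and $S$ is a
faithfully flat $R$-algebra, not necessarily commutative.

\begin{thm}
  \label{thm:A}
  If $S$ is left GF-closed, then all $R$-complexes $M$ satisfy
  \[
    \Gfd_R M = \Gfd_S (S\otimes_R M)\:.
  \]
  Moreover, Gorenstein flatness of an $R$-module $M$ is equivalent to
  Gorenstein flatness of the $S$-module $S\otimes_R M$.
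\end{thm}

\noindent
This is Theorem~\ref{thm:flat}; for coherent $R$ it is
\cite[thm.~1.1]{CKL}. The hypothesis on $S$, recalled in
\ref{GFclosed}, is the one made in \cite{CKL}. It is now known to hold
for every ring \cite{SS}, but our proof does not depend on that.

\begin{thm}
  \label{thm:B}
  If the supremum $\splf R$ of the projective dimensions of flat
  $R$-modules is finite, then all $R$-complexes $N$ satisfy
  \[
    \Gid_R N = \Gid_S \RHom_R(S,N)\:.
  \]
  Moreover, an $R$-module $N$ is then Gorenstein injective precisely
  when $\Ext_R^{>0}(S,N)$ vanishes and $\Hom_R(S,N)$ is Gorenstein
  injective over $S$.
\end{thm}

\noindent
This is Theorem~\ref{thm:inj}. In \cite[thm.~1.2]{CKL} it is assumed,
in addition, that $R$ is noetherian and that $\Ho^i(N)$ vanishes for
$i\gg0$; removing the latter condition is the problem raised in
\cite[sec.~7]{CKL}.

\begin{thm}
  \label{thm:C}
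  The Gorenstein injective $R$-modules are exactly the cotorsion
  $R$-modules $N$ for which $\Hom_R(S,N)$ is Gorenstein injective
  over $S$.
\end{thm}

\noindent
This is Theorem~\ref{thm:mod}; for noetherian $R$ it is
\cite[thm.~1.3]{CKL}.

The idea is easiest to explain for Theorem~\ref{thm:A}. Suppose that
$S\otimes_R M$ is Gorenstein flat, and embed it in a flat $S$-module
$F$ with Gorenstein flat cokernel $G$. Then $F$ is flat over $R$ and
contains $M$, and $S\otimes_R (F/M)$ is an extension of $G$ by the
kernel of the multiplication map $S\otimes_R F\to F$. That kernel is
flat, so $F/M$ has the property that was assumed of $M$, and one can
iterate. This replaces the flat preenvelopes, the character duality,
and the recognition criteria for Gorenstein modules that are used in
\cite{CKL}; see Remarks~\ref{rmk:inj} and \ref{rmk:flat}.
Theorems~\ref{thm:A} and \ref{thm:B} are thereby deduced from the
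definitions and the basic facts in Section~2. Theorem~\ref{thm:C}
takes one further input, also used in \cite{CKL}: the theorem of
\v{S}\v{t}ov\'{\i}\v{c}ek stated in \ref{cotorsion}.

The closest precedent for this use of the unit and counit of an
adjunction is an argument of Chen and Ren \cite[prop.~3.7]{CR} on
Gorenstein projective objects. Their result concerns exact adjoint
functors that preserve projectives. Neither it nor its dual covers the
present situation, as $S$ need not be projective over $R$, but
Lemmas~\ref{lem:injstep} and \ref{lem:flatstep} follow the same
pattern. Lemma~\ref{lem:acyclic} adapts arguments of Christensen and
Iyengar \cite[lem.~4.1]{CI} and of Mathew \cite[sec.~3]{Mat}.

After the preliminaries in Section~2, we treat the injective case in
Sections~3--4 and the flat case in Sections~5--6. The two parts can be
read independently. Section~7 contains supplements that are not needed
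for the three theorems above.

\section{Complexes}

\noindent
The letter $A$ stands for an arbitrary unital ring. Modules are left
modules unless we say otherwise. Unadorned $\otimes$, $\Hom$, and
$\RHom$ are taken over $R$.

\begin{ipg}\textbf{Notation.}
  Upper and lower indices on a complex $X$ are related by
  $X^i=X_{-i}$. We write
  \[
    \Cy^i(X)=\Ker(X^i\to X^{i+1}) \quad\text{and}\quad
    \Co_i(X)=\Coker(X_{i+1}\to X_i)\:.
  \]
  The truncation $X^{\ge g}$ is obtained by replacing the modules
  $X^i$ with $i<g$ by zero, and $X_{\ge g}$ by doing the same to the
  modules $X_i$ with $i<g$. The symbol $\simeq$ denotes isomorphism in
  the derived category. For an $R$-complex $X$ we identify
  $\Cy^i(\Hom(S,X))$ with $\Hom(S,\Cy^i(X))$, and $\Co_i(S\otimes X)$
  with $S\otimes\Co_i(X)$.
\end{ipg}

\begin{ipg}\textbf{Resolutions.}
  \label{res}
  A complex $X$ of projective, injective, or flat $A$-modules is
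  \emph{semi-projective}, \emph{semi-injective}, or \emph{semi-flat}
  when $\Hom_A(X,-)$, $\Hom_A(-,X)$, or $-\otimes_A X$, respectively,
  preserves quasi-isomorphisms. We use the following standard facts;
  see \cite[sec.~1]{AF} or \cite[ch.~5--6]{CFH}.
  \begin{enumerate}
  \item[(a)] In the derived category, every complex is isomorphic to a
    semi-projective complex and to a semi-injective one. An
    isomorphism with semi-projective source or semi-injective target
    is induced by a quasi-isomorphism.
  \item[(b)] Contractible complexes of injective modules are
    semi-injective. An injective quasi-isomorphism of semi-injective
    complexes splits, and its cokernel is a contractible complex of
    injective modules.
  \item[(c)] Semi-projective complexes and contractible complexes of
    flat modules are semi-flat. A quasi-isomorphism of semi-flat
    complexes remains one when tensored with any right module.
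  \end{enumerate}
\end{ipg}

\begin{ipg}\textbf{Change of rings.}
  \label{ff}
  By adjunction and associativity, $\Hom(S,-)$ takes injective modules
  and semi-injective complexes over $R$ to such over $S$, and
  $S\otimes-$ does the same for flat modules and for semi-flat and
  semi-projective complexes. Since $S$ is flat, every flat or
  injective $S$-module, left or right, has the same property over $R$.

  Faithful flatness means that $R\to S$ is injective with flat
  cokernel; set $Q=S/R$. For an injective $R$-module $E$, evaluation
  at $1$ is a surjection $\Hom(S,E)\to E$ whose kernel $\Hom(Q,E)$ is
  injective. Hence, as in \cite[4.1]{CKL}, the $R$-module $E$ is a
  direct summand of $\Hom(S,E)$, which is injective both as a left and
  as a right $S$-module.
\end{ipg}

\section{Gorenstein injective dimension and cotorsion}

\noindent
We recall the definitions and prove the easy inequality in
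Theorem~\ref{thm:B}.

\begin{ipg}
  \label{ginj}
  Let $U$ be a complex of injective $A$-modules. If $\Ho^j(U)=0$ for
  all $j>i$, then $U^{\ge i}$ is an injective resolution of
  $\Cy^i(U)$, so every $A$-module $X$ satisfies
  \begin{equation}
    \label{eq:ext}
    \Ho^{i+n}(\Hom_A(X,U)) \cong \Ext_A^n(X,\Cy^i(U))
    \quad\text{for } n>0\:.
  \end{equation}
  One calls $U$ \emph{totally acyclic} when $U$ and all the complexes
  $\Hom_A(E,U)$ with $E$ injective are acyclic. The modules $\Cy^i(U)$
  of such complexes are the \emph{Gorenstein injective} modules. Their
  class contains the injective modules and is closed under finite
  direct sums. By \eqref{eq:ext} one has $\Ext_A^{>0}(E,G)=0$ for $E$
  injective and $G$ Gorenstein injective. By \eqref{eq:ext} again, an
  acyclic complex $U$ of injective modules is totally acyclic as soon
  as $\Cy^i(U)$ is Gorenstein injective for all $i\ll0$.
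\end{ipg}

\begin{ipg}
  \label{gid}
  The \emph{Gorenstein injective dimension} $\Gid_A N$ of a complex
  $N$ is the infimum of the integers $g$ with the following property:
  there are a semi-injective complex $I\simeq N$ and a totally acyclic
  complex $U$ of injective modules with $I^{\ge g}\cong U^{\ge g}$.

  The definition in \cite{AS,CKL} asks that this isomorphism come from
  a morphism $\upsilon\colon I\to U$. That is automatic: once
  $\upsilon$ is defined in degrees $\ge i$, the map
  $\upsilon^i\partial$ is a cycle in the acyclic complex
  $\Hom_A(I^{i-1},U)$, so it has the form $\partial\upsilon^{i-1}$.
\end{ipg}

\begin{ipg}
  \label{cotorsion}
  An $A$-module $X$ is \emph{cotorsion} when $\Ext_A^{>0}(F,X)=0$ for
  all flat $A$-modules $F$. \v{S}\v{t}ov\'{\i}\v{c}ek
  \cite[cor.~5.9]{Sto} proved that in an acyclic complex $U$ of
  injective modules, every module $\Cy^i(U)$ is cotorsion; see also
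  \cite{BCE}. Equivalently, by \eqref{eq:ext}, the complex
  $\Hom_A(F,U)$ is acyclic for every flat module $F$.

  If $F$ has finite projective dimension, then acyclicity of
  $\Hom_A(F,U)$ is immediate from \eqref{eq:ext} with $n$ large. This
  is the only case that occurs in the proof of Theorem~\ref{thm:B}.
\end{ipg}

\begin{lem}
  \label{lem:injtac}
  An acyclic complex $U$ of injective $R$-modules is totally acyclic
  if and only if the $S$-complex $\Hom(S,U)$ is totally acyclic.
\end{lem}

\begin{proof}
  The complex $\Hom(S,U)$ is acyclic by \ref{cotorsion}, and
  $\Hom_S(J,\Hom(S,U))\cong\Hom(J,U)$ holds for every $S$-module
  $J$. By \ref{ff}, the injective $R$-modules are exactly the direct
  summands, over $R$, of injective $S$-modules. The claim follows.
\end{proof}

\begin{prp}
  \label{prp:injascent}
  The inequality $\Gid_S\RHom(S,N)\le\Gid_R N$ holds for all
  $R$-complexes $N$.
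\end{prp}

\begin{proof}
  If $I$ and $U$ are as in \ref{gid} for $N$ and $g$, then $\Hom(S,I)$
  and $\Hom(S,U)$ are as in \ref{gid} for $\RHom(S,N)$ and $g$, by
  \ref{ff} and Lemma~\ref{lem:injtac}.
\end{proof}

\section{Faithfully flat co-base change}

\noindent
We first build a complex over $R$ that becomes totally acyclic over
$S$. Only afterwards do we check that it is acyclic.

\begin{lem}
  \label{lem:injstep}
  Let $N$ be an $R$-module with $\Hom(S,N)$ Gorenstein injective over
  $S$. There are an injective $R$-module $E$ and an $R$-linear map
  $\varphi\colon E\to N$ such that $\Hom(S,\varphi)$ is surjective and
  $\Hom(S,\Ker\varphi)$ is Gorenstein injective over $S$.
\end{lem}

\begin{proof}
  Choose a surjection of $S$-modules $\pi\colon E\to\Hom(S,N)$ with
  $E$ injective and with Gorenstein injective kernel $G$. The module
  $E$ is injective over $R$; set $\varphi(e)=\pi(e)(1)$. The
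  $S$-linear monomorphism $\eta\colon E\to\Hom(S,E)$ given by
  $\eta(e)(s)=se$ satisfies
  \[
    \Hom(S,\varphi)\circ\eta=\pi\:.
  \]
  Thus $\Hom(S,\varphi)$ is surjective, and the Snake Lemma gives an
  exact sequence
  \[
    0\lra G\lra\Hom(S,\Ker\varphi)\lra\Coker\eta\lra0\:.
  \]
  As $\eta$ is a monomorphism between injective $S$-modules,
  $\Coker\eta$ is injective. By \ref{ginj} the sequence splits, and
  its middle term is Gorenstein injective.
\end{proof}

\begin{prp}
  \label{prp:injextend}
  Let $I$ be a complex of injective $R$-modules and $g$ an
  integer. Assume that $\Ho^i(\Hom(S,I))=0$ for $i>g$ and that
  $\Hom(S,\Cy^g(I))$ is Gorenstein injective over $S$. Then there is a
  complex $U$ of injective $R$-modules with $U^{\ge g}=I^{\ge g}$ such
  that the $S$-complex $\Hom(S,U)$ is totally acyclic.
\end{prp}

\begin{proof}
  Start from $U^{\ge g}=I^{\ge g}$. For $i=g,g-1,\dots$ in turn, let
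  $U^{i-1}\to\Cy^i(U)\subseteq U^i$ be the map that
  Lemma~\ref{lem:injstep} provides for the module $\Cy^i(U)$; its
  kernel again satisfies the hypothesis of that lemma. The complex
  $\Hom(S,U)$ is exact in degrees $>g$ by assumption and in degrees
  $\le g$ by construction. Its cycle modules in degrees $\le g$ are
  Gorenstein injective, so it is totally acyclic by \ref{ginj}.
\end{proof}

\begin{lem}
  \label{lem:acyclic}
  Let $U$ be a complex of injective $R$-modules with $\Hom(S,U)$
  acyclic. Each of the following conditions implies that $U$ is
  acyclic.
  \begin{enumerate}
  \item[(a)] $U^{\ge0}$ is an injective resolution of a cotorsion
    module.
  \item[(b)] $\splf R$ is finite.
  \end{enumerate}
\end{lem}

\begin{proof}
  The tensor powers of $Q=S/R$, starting with $Q^{\otimes0}=R$, are
  flat and fit in exact sequences
  \begin{equation}
    \label{eq:powers}
    0\lra Q^{\otimes j}\lra S\otimes Q^{\otimes j}\lra
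    Q^{\otimes(j+1)}\lra0\:,
  \end{equation}
  which $\Hom(-,U)$ leaves exact. The complex
  \[
    \Hom(S\otimes Q^{\otimes j},U)\cong
    \Hom_S(S\otimes Q^{\otimes j},\Hom(S,U))
  \]
  is acyclic by \ref{cotorsion}, applied over $S$. So the connecting
  maps are bijective, and for all $i$ and all $n>0$ they compose to an
  isomorphism
  \[
    \delta\colon\Ho^i(U)\lra\Ho^{i+n}(\Hom(Q^{\otimes n},U))\:.
  \]
  In case (a), the target vanishes for $i+n>0$ by \eqref{eq:ext}.

  In case (b), take $n>\splf R$. A projective resolution of
  $Q^{\otimes n}$ of length less than $n$ has $n$th syzygy
  $\Omega=0$. The identity on $Q^{\otimes n}$ lifts to a morphism from
  this resolution to the exact sequence
  \[
    0\lra R\lra S\lra S\otimes Q\lra\cdots\lra
    S\otimes Q^{\otimes(n-1)}\lra Q^{\otimes n}\lra0
  \]
  spliced from \eqref{eq:powers}. By naturality of connecting maps,
  the isomorphism $\delta$ factors through
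  $\Ho^i(\Hom(\Omega,U))=0$. Thus $\Ho^i(U)=0$ in either case.
\end{proof}

\begin{thm}
  \label{thm:mod}
  For an $R$-module $N$ the following are equivalent.
  \begin{enumerate}
  \item[(i)] $N$ is Gorenstein injective.
  \item[(ii)] $N$ is cotorsion, and $\Hom(S,N)$ is Gorenstein
    injective over $S$.
  \end{enumerate}
  If $\splf R$ is finite, then they are also equivalent to:
  \begin{enumerate}
  \item[(iii)] $\Ext_R^{>0}(S,N)=0$, and $\Hom(S,N)$ is Gorenstein
    injective over $S$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Condition (i) implies (ii) and (iii) by \ref{cotorsion} and
  Lemma~\ref{lem:injtac}. Under (ii) or (iii),
  Proposition~\ref{prp:injextend} applies to an injective resolution
  of $N$, with $g=0$. The resulting complex $U$ has
  $\Cy^0(U)\cong N$. It is acyclic by part (a) or (b), respectively,
  of Lemma~\ref{lem:acyclic}, and hence totally acyclic by
  Lemma~\ref{lem:injtac}.
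\end{proof}

\begin{thm}
  \label{thm:inj}
  If $\splf R$ is finite, then $\Gid_R N=\Gid_S\RHom(S,N)$ holds for
  all $R$-complexes $N$. The statement about modules in
  Theorem~\ref{thm:B} holds as well.
\end{thm}

\begin{proof}
  The statement about modules is contained in
  Theorem~\ref{thm:mod}. By Proposition~\ref{prp:injascent}, it
  remains to show that $\Gid_S\RHom(S,N)\le g$ implies
  $\Gid_R N\le g$.

  The assumption provides a semi-injective $S$-complex
  $J\simeq\RHom(S,N)$ with $\Ho^i(J)=0$ for $i>g$ and with $\Cy^g(J)$
  Gorenstein injective. By \ref{res}(a) there are a semi-injective
  $R$-complex $I\simeq N$ and a quasi-isomorphism
  $\beta\colon J\to\Hom(S,I)$. View $L=\Cone(1_J)$ as a contractible
  complex of injective $R$-modules. The inclusion $J\to L$ is adjoint
  to an injective morphism $J\to\Hom(S,L)$, so after replacing $I$ by
  $I\oplus L$ we may assume that $\beta$ is injective.

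  Now \ref{res}(b) yields $\Hom(S,I)\cong J\oplus C$, where $C$ is a
  contractible complex of injective $S$-modules. In particular,
  $\Cy^g(C)$ is injective, so $I$ satisfies the hypotheses of
  Proposition~\ref{prp:injextend}. The resulting complex $U$ is
  acyclic by Lemma~\ref{lem:acyclic}(b) and totally acyclic by
  Lemma~\ref{lem:injtac}. As $U^{\ge g}=I^{\ge g}$, one has
  $\Gid_R N\le g$.
\end{proof}

\begin{rmk}
  \label{rmk:inj}
  The map $\varphi$ of Lemma~\ref{lem:injstep} occurs in the proof of
  \cite[thm.~4.5]{CKL}, where it serves to show that an injective
  precover of $N$ is surjective. That proof continues with the
  precover, which is why $R$ must be noetherian. It has to carry three
  properties through the induction, and it invokes Holm's criterion
  \cite[thm.~2.22]{Hol} at each step. Working with $\varphi$ itself,
  one carries a single property.

  The isomorphism $\delta$ in Lemma~\ref{lem:acyclic} is the one used,
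  in the derived category, in \cite[lem.~4.1]{CI}. The observation
  that it is induced by a trivial extension, which makes boundedness
  unnecessary, is in essence Mathew's argument \cite[sec.~3]{Mat} for
  descendability of faithfully flat maps under a cardinality bound.
\end{rmk}

\section{Gorenstein flat dimension}

\noindent
This section runs parallel to Section~3.

\begin{ipg}
  \label{gflat}
  For an acyclic complex $T$ of flat $A$-modules and a right
  $A$-module $X$ one has
  \begin{equation}
    \label{eq:tor}
    \Ho_{i+n}(X\otimes_A T)\cong\Tor^A_n(X,\Co_i(T))
    \quad\text{for } n>0\:.
  \end{equation}
  One calls $T$ \emph{totally acyclic} when $E\otimes_A T$ is acyclic
  for all injective right $A$-modules $E$. The modules $\Co_i(T)$ of
  such complexes are the \emph{Gorenstein flat} modules; flat modules
  are among them. By \eqref{eq:tor} one has $\Tor^A_{>0}(E,G)=0$ for
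  $E$ injective and $G$ Gorenstein flat. By \eqref{eq:tor} again, an
  acyclic complex $T$ of flat modules is totally acyclic as soon as
  $\Co_i(T)$ is Gorenstein flat for all $i\ll0$.
\end{ipg}

\begin{ipg}
  \label{gfd}
  Following \cite[def.~5.5]{CKL}, the \emph{Gorenstein flat dimension}
  $\Gfd_A M$ of a complex $M$ is the infimum of the integers $g$ with
  the following property: there are a semi-flat complex $F\simeq M$
  and a totally acyclic complex $T$ of flat modules with
  $F_{\ge g}\cong T_{\ge g}$.
\end{ipg}

\begin{ipg}
  \label{GFclosed}
  In the terminology of Bennis \cite{Ben}, the ring $A$ is \emph{left
    GF-closed} when every extension of Gorenstein flat $A$-modules is
  Gorenstein flat. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek
  \cite[cor.~4.12]{SS} proved that over every ring the Gorenstein flat
  modules form the left-hand class of a cotorsion pair, so they are
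  closed under extensions and direct summands. We appeal to this
  theorem only in Proposition~\ref{prp:overR}.
\end{ipg}

\begin{lem}
  \label{lem:flattac}
  A complex $T$ of flat $R$-modules is totally acyclic if and only if
  the $S$-complex $S\otimes T$ is totally acyclic.
\end{lem}

\begin{proof}
  By faithful flatness, $T$ is acyclic if and only if $S\otimes T$
  is. For every right $S$-module $J$ one has
  $J\otimes_S(S\otimes T)\cong J\otimes T$. By \ref{ff}, the injective
  $R$-modules are exactly the direct summands, over $R$, of injective
  right $S$-modules. The claim follows.
\end{proof}

\begin{prp}
  \label{prp:flatascent}
  The inequality $\Gfd_S(S\otimes M)\le\Gfd_R M$ holds for all
  $R$-complexes $M$.
\end{prp}

\begin{proof}
  If $F$ and $T$ are as in \ref{gfd} for $M$ and $g$, then
  $S\otimes F$ and $S\otimes T$ are as in \ref{gfd} for $S\otimes M$
  and $g$, by \ref{ff} and Lemma~\ref{lem:flattac}.
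\end{proof}

\section{Faithfully flat base change}

\noindent
We now assume that $S$ is left GF-closed.

\begin{lem}
  \label{lem:flatstep}
  Let $M$ be an $R$-module with $S\otimes M$ Gorenstein flat over
  $S$. There is an exact sequence of $R$-modules
  $0\to M\to F\to M'\to0$ with $F$ flat and $S\otimes M'$ Gorenstein
  flat over $S$.
\end{lem}

\begin{proof}
  Choose an embedding of $S$-modules $\iota\colon S\otimes M\to F$
  with $F$ flat and with Gorenstein flat cokernel $G$. The module $F$
  is flat over $R$; define $\varphi\colon M\to F$ by
  $\varphi(m)=\iota(1\otimes m)$ and set $M'=\Coker\varphi$. The
  multiplication map $\mu\colon S\otimes F\to F$ is $S$-linear and
  surjective, and it satisfies
  \[
    \mu\circ(S\otimes\varphi)=\iota\:.
  \]
  Thus $S\otimes\varphi$ is injective, and hence so is $\varphi$. The
  Snake Lemma gives an exact sequence of $S$-modules
  \[
    0\lra\Ker\mu\lra S\otimes M'\lra G\lra0\:.
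  \]
  As $\mu$ is a surjection between flat $S$-modules, $\Ker\mu$ is
  flat. Since $S$ is left GF-closed, $S\otimes M'$ is Gorenstein flat.
\end{proof}

\begin{prp}
  \label{prp:flatextend}
  Let $P$ be a complex of flat $R$-modules and $g$ an integer. Assume
  that $\Ho_i(P)=0$ for $i>g$ and that $S\otimes\Co_g(P)$ is
  Gorenstein flat over $S$. Then there is a totally acyclic complex
  $T$ of flat $R$-modules with $T_{\ge g}=P_{\ge g}$.
\end{prp}

\begin{proof}
  Starting from $C_g=\Co_g(P)$, repeated use of
  Lemma~\ref{lem:flatstep} gives exact sequences
  $0\to C_{i+1}\to T_i\to C_i\to0$, for $i<g$, with $T_i$ flat and
  $S\otimes C_i$ Gorenstein flat. Splice them with $P_{\ge g}$ to get
  an acyclic complex $T$ with $\Co_i(T)\cong C_i$ for $i\le g$. The
  complex $S\otimes T$ is totally acyclic by \ref{gflat}, and so is
  $T$ by Lemma~\ref{lem:flattac}.
\end{proof}

\begin{thm}
  \label{thm:flat}
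  The equality $\Gfd_R M=\Gfd_S(S\otimes M)$ holds for all
  $R$-complexes $M$. The statement about modules in
  Theorem~\ref{thm:A} holds as well.
\end{thm}

\begin{proof}
  Let $M$ first be a module. If $M$ is Gorenstein flat, then so is
  $S\otimes M$ by Lemma~\ref{lem:flattac}. For the converse, apply
  Proposition~\ref{prp:flatextend} to a projective resolution of $M$,
  with $g=0$.

  Now let $M$ be a complex. By Proposition~\ref{prp:flatascent}, it
  remains to show that $\Gfd_S(S\otimes M)\le g$ implies
  $\Gfd_R M\le g$. The assumption provides a semi-flat $S$-complex
  $F\simeq S\otimes M$ with $\Ho_i(F)=0$ for $i>g$ and with $\Co_g(F)$
  Gorenstein flat. By \ref{res}(a) there are a semi-projective
  $R$-complex $P\simeq M$ and a quasi-isomorphism
  $\alpha\colon S\otimes P\to F$. View $L=\Sigma^{-1}\Cone(1_F)$ as a
  contractible complex of flat $R$-modules. The projection $L\to F$ is
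  adjoint to a surjective morphism $S\otimes L\to F$. After replacing
  $P$ by $P\oplus L$, we may therefore assume that $\alpha$ is
  surjective and that $P$ is semi-flat. Faithful flatness yields
  $\Ho_i(P)=0$ for $i>g$.

  Set $K=\Ker\alpha$. As $F$ consists of flat modules, so does $K$,
  and for every right $S$-module $X$ the complex $X\otimes_S K$ is the
  kernel of the surjection $X\otimes_S\alpha$. That map is a
  quasi-isomorphism by \ref{res}(c), so $X\otimes_S K$ is acyclic. By
  \eqref{eq:tor} the module $\Co_g(K)$ is flat. Since
  $\Ho_{g+1}(F)=0$, the sequence
  \[
    0\lra\Co_g(K)\lra S\otimes\Co_g(P)\lra\Co_g(F)\lra0
  \]
  is exact, and its middle term is Gorenstein flat because $S$ is left
  GF-closed. Proposition~\ref{prp:flatextend} now yields
  $\Gfd_R M\le g$.
\end{proof}

\begin{rmk}
  \label{rmk:flat}
  The proof of \cite[lem.~6.3]{CKL} uses the embedding $\varphi$ of
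  Lemma~\ref{lem:flatstep} only to see that a flat preenvelope of $M$
  is injective, and the use of preenvelopes is why $R$ must be
  coherent there. The cokernel is then handled by a push-out,
  character duality, Holm's criterion, and a lemma of Iacob; the Snake
  Lemma takes the place of all four. The comparison of $S\otimes P$
  with $F$ above is modeled on the implication (iii)$\Rightarrow$(ii)
  in \cite[prop.~5.12]{CKL}. The harder part of that proposition,
  which treats all semi-flat complexes by way of Gorenstein injective
  dimension, is not needed here.
\end{rmk}

\section{Closing remarks}

\noindent
Over a noetherian ring, the hypothesis in Theorem~\ref{thm:B} can be
dropped.

\begin{prp}
  \label{prp:noeth}
  If $R$ is noetherian, then the conclusions of
  Lemma~\ref{lem:acyclic} and Theorem~\ref{thm:B} hold without further
  assumptions.
\end{prp}

\begin{proof}
  Finiteness of $\splf R$ is needed only in Lemma~\ref{lem:acyclic},
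  so let $U$ be a complex of injective $R$-modules with $\Hom(S,U)$
  acyclic. As in Shaul's proof of \cite[thm.~2.5]{Sha}, take a
  quasi-isomorphism $U\to I$ with $I$ semi-injective. Its cone is an
  acyclic complex of injective modules, so \ref{cotorsion} yields
  $\RHom(S,U)\simeq\Hom(S,I)\simeq\Hom(S,U)\simeq0$. Over a
  commutative noetherian ring, a complex $X$ is acyclic if
  $\RHom(F,X)$ is acyclic for some faithfully flat module $F$; see
  \cite[cor.~3.1]{CI}. Hence $U$ is acyclic.
\end{proof}

In \cite[thms.~4.12 and 6.7]{CKL}, the main theorems come with
companion equalities in which both dimensions are measured over
$R$. These follow from the same construction.

\begin{prp}
  \label{prp:overR}
  All $R$-complexes $M$ satisfy $\Gfd_R(S\otimes M)=\Gfd_R M$. If $R$
  is noetherian, then all $R$-complexes $N$ satisfy
  $\Gid_R\RHom(S,N)=\Gid_R N$.
\end{prp}

\begin{proof}
  As a functor on $R$-complexes, $S\otimes-$ preserves semi-flat
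  complexes and totally acyclic complexes of flat modules. Likewise
  $\Hom(S,-)$ preserves semi-injective complexes and, for noetherian
  $R$, totally acyclic complexes of injective modules; this follows
  from \ref{cotorsion} and adjunction, as $S\otimes E$ is injective
  over $R$ when $E$ is. This proves both inequalities ``$\le$''.

  Assume $\Gfd_R(S\otimes M)\le g$. Multiplication splits the map
  $S\otimes M\to S\otimes(S\otimes M)$ induced by $M\to S\otimes M$,
  so the target is isomorphic over $S$ to
  $S\otimes(M\oplus(Q\otimes M))$. By
  Proposition~\ref{prp:flatascent} it has Gorenstein flat dimension at
  most $g$. Run the proof of Theorem~\ref{thm:flat} on $P\oplus P'$,
  where $P\simeq M$ and $P'\simeq Q\otimes M$ are semi-projective. It
  shows that $\Ho_i(P)=0$ for $i>g$ and that $S\otimes\Co_g(P)$ is a
  direct summand of a Gorenstein flat $S$-module. Now \ref{GFclosed}
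  and Proposition~\ref{prp:flatextend} give $\Gfd_R M\le g$.

  Assume $\Gid_R\RHom(S,N)\le g$ and let $I\simeq N$ be
  semi-injective. Dually, the $S$-complex $\Hom(S,\Hom(S,I))$ is
  isomorphic to $\Hom(S,I\oplus\Hom(Q,I))$, and by
  Proposition~\ref{prp:injascent} it has Gorenstein injective
  dimension at most $g$. Run the proof of Theorem~\ref{thm:inj} on the
  semi-injective complex $I\oplus\Hom(Q,I)$. Direct summands of
  Gorenstein injective modules are Gorenstein injective
  \cite[thm.~2.6]{Hol}, so $I$ satisfies the hypotheses of
  Proposition~\ref{prp:injextend}. Proposition~\ref{prp:noeth} and
  Lemma~\ref{lem:injtac} give $\Gid_R N\le g$.
\end{proof}

The proof of Proposition~\ref{prp:noeth} shows that the equality in
Theorem~\ref{thm:B} holds for all $N$ whenever $\RHom(S,-)$ detects
acyclicity. That condition is also necessary, since the acyclic
complexes are those of dimension $-\infty$. We do not know whether
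every faithfully flat algebra satisfies it.

\end{document}
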